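\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\FFF}{\mathcal{F}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\var}{\mathit{var}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\IP}{\mathrm{IHSB}_{+}}
\newcommand{\IM}{\mathrm{IHSB}_{-}}
\newcommand{\IPM}{\mathrm{IHSB}_{\pm}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{Evaluating Clause Covering Backdoors to\\ Implicative Hitting Set Formulas in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A clause covering backdoor of a quantified Boolean formula (QBF) consists of the variables of all clauses that lie outside a tractable class. Eriksson et al.\ (2026) classified the parameterized complexity of evaluating QBFs with such backdoors, leaving one case open: the class of formulas built from implications, unit clauses, and positive (dually, negative) clauses of length at most $d\geq 3$. We show that this case is fixed-parameter tractable, which completes their dichotomy. For a backdoor of size $k$ and an arbitrary quantifier prefix, our algorithm takes time $d^{2^{O(k)}}$ times the size of the formula. It uses resolution paths to single out a bounded number of universal variables that matter. We also prove that, under the Exponential Time Hypothesis, the double-exponential dependence on $k$ is necessary already for $d=6$.
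\end{abstract}

\section{Introduction}

Evaluating quantified Boolean formulas (QBFs) is PSPACE-complete \cite{SM73}, but takes polynomial time for some classes of matrices, such as 2-CNF \cite{APT79} and Horn formulas \cite{KKF95}. A propositional formula that leaves such a class only because of a few variables can be decided by trying all values of these variables. For QBFs this fails, as the following formula shows:
\[
\forall u\forall v\exists x\exists y\;(\neg u\vee x)\wedge(\neg v\vee x)\wedge(u\vee v\vee y)\wedge(\neg x\vee\neg y).
\]
Apart from the last clause, the matrix consists of implications and a positive clause. The formula is true, yet each of the four assignments to $x$ and $y$ makes it false.

Samer and Szeider \cite{SS09} handled this difficulty by closing the backdoor under a dependency scheme. The closure can be large, since one variable may depend on all universal variables. Recently, Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan, and Rychlicki \cite{ELOOPR26} introduced \emph{clause covering backdoors}, which place no condition on the prefix. Their parameter $k$ is the number of variables that occur in clauses outside the base class. They proved that evaluation is fixed-parameter tractable for 2-CNF and affine formulas, and W[1]-hard for Horn formulas. They then showed that every Boolean case is either fixed-parameter tractable or W[1]-hard, with one possible exception up to duality: the \emph{implicative hitting set-bounded} classes $d$-$\IP$ and $d$-$\IM$ for $d\geq3$. They left the complexity of these classes open.

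We answer this question with a fixed-parameter algorithm whose running time is linear in the size of the formula (see Figure~\ref{fig:results}). We also show that these classes are harder than the other tractable ones. Under the Exponential Time Hypothesis, they require time double exponential in $k$ once $d\geq6$.

\begin{figure}
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Base class & Complexity & Reference\\
\hline
2-CNF, affine & $2^k|\FFF|^{O(1)}$ & \cite{ELOOPR26}\\
$d$-$\IPM$, $d\geq3$ & $d^{2^{O(k)}}|\FFF|$ & Theorem~\ref{thm:main}\\
$d$-$\IPM$, $d\geq6$ & not $2^{2^{o(k)}}|\FFF|^{O(1)}$ under ETH & Theorem~\ref{thm:lower}\\
$\IPM$, Horn, dual Horn & W[1]-hard & \cite{ELOOPR26}\\
\hline
\end{tabular}
\caption{Evaluating a formula $\FFF$ with a clause covering backdoor of size $k$.}
\label{fig:results}
\end{figure}

Our algorithm is related to the work of Slivovsky and Szeider \cite{SS12} on Van Gelder's resolution paths \cite{VG11}. They determine which variables can affect each other by a linear-time graph search for such paths, and use the answer to move quantifiers to the right. We run a similar search, along implications only, from each backdoor variable. In their setting, a move can be delayed because certain paths are absent. Here the paths are present, and we delay a universal move by passing it on to later variables that have paths to the same backdoor variables. The main work is to show that only a bounded number of these later variables are unsuitable.

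We draw on two ideas from other work. Measuring progress by the number of backdoor variables affected comes from the 2-CNF algorithm of \cite{ELOOPR26}. The recursion in our lower bound, where a gadget is checked by another one of square-root size, is of the kind used by Grigorjew and Lampis \cite{GL26} for QBFs with few existential variables.

\section{Preliminaries}

\subsection{Quantified Boolean Formulas}

A \emph{QCNF formula} $\FFF$ consists of a quantifier prefix and a matrix in conjunctive normal form without tautological clauses. Its size $|\FFF|$ counts quantifiers, clauses, and literal occurrences. In the evaluation game, the players $\exists$ (she) and $\forall$ (he) assign their variables in the order of the prefix, and $\exists$ wins if the matrix is satisfied. The formula is true if and only if she has a winning strategy. We write $[n]=\{1,\dots,n\}$.

A clause is \emph{positive} if it has no negative literal, and we identify it with its set of variables. An \emph{implication} $x\to y$ is a clause $(\neg x\vee y)$. The class $\IP$ contains the CNF formulas made of positive clauses, implications, and negative unit clauses. Its subclass $d$-$\IP$ allows positive clauses of length at most $d$, where we always assume $d\geq2$. The classes $\IM$ and $d$-$\IM$ arise by negating all literals. This operation preserves the truth value of a QCNF formula, so it suffices to treat $\IP$.

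\subsection{Backdoors}

Let the matrix of $\FFF$ be $F\wedge G$, where $F$ belongs to a class $\mathcal C$ and $G$ is any CNF formula. Then $\var(G)$ is a \emph{clause covering backdoor (CC-backdoor)} of $\FFF$ to $\mathcal C$ \cite{ELOOPR26}. The backdoor variables may occur in $F$ and may be quantified in any way. For the classes above, a smallest CC-backdoor is found by collecting the clauses of the wrong form. \emph{CC-backdoor evaluation} asks whether $\FFF$ is true and has parameter $k=|\var(G)|$; we assume $k\geq1$ in running times. It is \emph{fixed-parameter tractable} if it can be solved in time $f(k)|\FFF|^{O(1)}$ for a computable function $f$.

The \emph{Exponential Time Hypothesis (ETH)} is equivalent, by the Sparsification Lemma \cite{IPZ01}, to the following statement: for some $\delta>0$, satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $O(2^{\delta m})$.

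\subsection{Resolution Paths}

A \emph{resolution path} \cite{VG11,SS12} is a sequence $\ell_1,C_1,\ell_1',\dots,\ell_m,C_m,\ell_m'$ in which $\ell_i$ and $\ell_i'$ are distinct literals of the clause $C_i$, and $\ell_{i+1}$ is the complement of $\ell_i'$. We allow both universal and existential variables as links. For variables $x$ and $y$, we write $x\leadsto y$ if $x=y$ or $F$ has a resolution path from $\neg x$ to $y$ that uses only implications.

Slivovsky and Szeider find resolution paths as properly colored walks. For paths through implications, this amounts to a search in the digraph with an arc for each implication. In particular, $\leadsto$ is transitive, and the variables with a path to or from a given set can be found in linear time. If $x\leadsto y$, then every model of $F$ that makes $x$ true also makes $y$ true.

\section{The Payment Game}

In this section we use resolution paths to turn the evaluation game into a game on a small set of tokens. First we move the effect of the backdoor to the end of the prefix.

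\begin{definition}[Token instance]
A \emph{token instance} consists of
\begin{itemize}
\item a prefix that ends with a set $T$ of existential variables, called \emph{tokens};
\item a formula $F$ of positive clauses and implications in which no token occurs negatively;
\item a family $\AAA\subseteq2^T$ closed under taking subsets, and a token $c_0$ that lies in no member of $\AAA$.
\end{itemize}
The players assign the variables as usual. Player $\exists$ wins if $F$ is satisfied and the set of true tokens belongs to $\AAA$.
\end{definition}

Let $u_1,\dots,u_n$ be the universal variables in the order of the prefix. For a variable $x$, let $\lambda(x)$ be the number of universal variables up to and including $x$. Thus $\lambda(u_i)=i$, and $\lambda(c)=n$ for each token $c$. The \emph{cost} of $x$ is
\[
\cost(x)=\{c\in T: x\leadsto c\}.
\]
Note that $x\leadsto y$ implies $\cost(y)\subseteq\cost(x)$, and that $\cost(c)=\{c\}$ for each token $c$.

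The next conditions are modeled on the criterion for quantified 2-CNF in \cite{APT79}. A token instance is \emph{normal} if the following hold for all $i,j\in[n]$ and all existential $y$:
\begin{enumerate}
\item[(N1)] If $u_i\leadsto u_j$, then $i=j$.
\item[(N2)] If $u_i\leadsto y$ and $\lambda(y)<i$, then $(y)$ is a clause of $F$.
\item[(N3)] If $y\leadsto u_i$ and $\lambda(y)<i$, then $c_0\in\cost(y)$.
\end{enumerate}

\begin{lemma}\label{lem:normal}
Let $\FFF$ have a CC-backdoor of size $k$ to $d$-$\IP$. In time $2^{O(k)}|\FFF|$, one can either conclude that $\FFF$ is false, or compute a normal token instance, with all costs, that $\exists$ wins if and only if $\FFF$ is true. The instance has $2k+1$ tokens, and its formula is in $d$-$\IP$ and has size $O(|\FFF|)$.
\end{lemma}

\begin{proof}
Let $F\wedge G$ be the matrix. Introduce a token $c_0$, and a token $c_\ell$ for each literal $\ell$ over $\var(G)$. Replace each negative unit clause $(\neg x)$ of $F$ by $x\to c_0$, and add the clauses $(\overline{\ell}\vee c_\ell)$. Each of the latter is an implication or a positive binary clause. Discard $G$, and let $\AAA$ consist of all subsets of the sets $\{c_\ell:\sigma(\ell)=1\}$, where $\sigma$ ranges over the models of $G$. We store $\AAA$ as a table.

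A model of the old matrix extends to a win for $\exists$ by setting $c_0=0$ and $c_\ell=\ell$. Conversely, suppose an assignment wins for $\exists$ in the token instance. Then $c_0$ is false, so the negative unit clauses hold. The true tokens include $c_\ell$ for every true literal $\ell$ over $\var(G)$, and they are contained in $\{c_\ell:\sigma(\ell)=1\}$ for a model $\sigma$ of $G$. Hence the assignment agrees with $\sigma$ on $\var(G)$. As the tokens are quantified last, the winner is unchanged.

If (N1) fails, then $\forall$ wins by setting $u_i=1$ and $u_j=0$. Otherwise, add the clause $(y)$ whenever the premise of (N2) holds, and $y\to c_0$ whenever the premise of (N3) holds. This creates no paths between non-tokens, so the result is normal. In both cases $y$ is assigned before $u_i$. A winning strategy of $\exists$ must therefore always set $y=1$ in the first case and $y=0$ in the second, so it satisfies the added clauses.

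To carry out these tests, compute for each variable $x$ the smallest and the largest $i$ with $u_i\leadsto x$, and the largest $i$ with $x\leadsto u_i$. Each of the three functions is obtained in linear time by searching from the $u_i$ in increasing or decreasing order, never revisiting a variable. The costs take one backward search per token.
\end{proof}

From now on, fix a normal token instance with $\kappa=|T|$ tokens whose positive clauses have length at most $d$.

\begin{definition}[Payment game]
The game has rounds $0,\dots,n$ and maintains a set $K$ of \emph{paid} tokens, initially empty. In round $t\geq1$, player $\forall$ first decides whether to \emph{fire} $u_t$. Firing adds $\cost(u_t)$ to $K$. In every round, $\exists$ then adds any number of further tokens to $K$, one at a time, and ends the round. Let $K_t$ be the value of $K$ at the end of round $t$.

In a finished play, a universal variable is \emph{good} if it was fired, and an existential variable $y$ is \emph{good} if $\cost(y)\subseteq K_{\lambda(y)}$. A \emph{witness} is a set obtained from a positive clause of $F$ by replacing each variable $x$ with some $y$ such that $x\leadsto y$. Player $\forall$ wins if $K_n\notin\AAA$ or some witness contains no good variable.
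\end{definition}

Witnesses have at most $d$ elements. We never need to list them. Call $x$ \emph{available} if every $y$ with $x\leadsto y$ is good. Then $\exists$ wins a play if and only if $K_n\in\AAA$ and every positive clause contains an available variable. This can be checked by one backward search from the variables that are not good.

\begin{lemma}\label{lem:game}
Player $\exists$ wins the token instance if and only if she wins the payment game.
\end{lemma}

\begin{proof}
In both directions, firing $u_t$ corresponds to setting $u_t=1$.

($\Rightarrow$) She follows her winning strategy for the token instance. In round $t$, she pays $\cost(y)$ for every existential $y$ with $\lambda(y)=t$ that this strategy makes true. Every true variable is then good. Since the implications are satisfied, every true variable is available, and $K_n$ contains only true tokens. So $K_n\in\AAA$, and every positive clause contains an available variable.

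($\Leftarrow$) She follows her winning strategy for the payment game, and makes an existential variable $x$ true if and only if it is available in the resulting play. We check that this is determined by the end of round $t=\lambda(x)$. If $x\leadsto u_i$ for some $i>t$, then $c_0\in\cost(x)$ by (N3). As $c_0$ is never paid, $x$ is not available. Otherwise, every $y$ with $x\leadsto y$ and $\lambda(y)>t$ is existential, and is good provided that $x$ is good. So availability of $x$ depends only on variables $y$ with $\lambda(y)\leq t$.

We claim that a universal variable $u_i$ is also true if and only if it is available. If it is available, it was fired. Suppose it was fired, and let $u_i\leadsto y$ with $y\neq u_i$. By (N1), $y$ is existential. If $\lambda(y)\geq i$, then $\cost(y)\subseteq\cost(u_i)\subseteq K_{\lambda(y)}$. If $\lambda(y)<i$, then $\{y\}$ is a witness by (N2). In both cases $y$ is good, which proves the claim.

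The true variables are thus exactly the available ones. They are closed under $\leadsto$ and meet every positive clause, so $F$ is satisfied. The set of true tokens is $K_n\in\AAA$.
\end{proof}

\section{Postponing Universal Moves}

For $\forall$, firing late has two advantages: he reveals less, and fewer existential variables become good. However, he cannot simply use the last variable with a given cost.

\begin{example}
Take the prefix $\forall u_1\forall u_2\forall u_3\exists c\,\exists c'$, the implications $u_i\to c$ for $i\in[3]$, the clause $(u_2\vee u_3\vee c')$, and $\AAA=\{\emptyset,\{c\},\{c'\}\}$. We omit $c_0$. All three universal variables have cost $\{c\}$. Player $\forall$ wins by firing $u_1$ alone, and in no other way. Firing $u_2$ or $u_3$ would spoil the witness $\{u_2,u_3,c'\}$.
\end{example}

We will show that witnesses are the only obstacle, and that $\forall$ needs only a bounded number of them. A \emph{position} is a partial play of the payment game in which it is the turn of $\exists$. Its \emph{time} is the current round, and its \emph{rank} is the number of unpaid tokens.

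\begin{definition}[Restricted win]
Let $U$ be a set of universal variables and $\WWW$ a set of witnesses. Player $\forall$ \emph{$(U,\WWW)$-wins} a position if he has a strategy from there on that fires only variables in $U$, and ensures that $K_n\notin\AAA$ or some member of $\WWW$ contains no good variable.
\end{definition}

A firing is \emph{idle} if it adds no token to $K$.

\begin{lemma}\label{lem:mono}
Suppose that $\forall$ $(U,\WWW)$-wins a position $p'$.
\begin{enumerate}
\item He can do so without idle firings.
\item Let $p$ be a position with the same time, the same fired variables, and the same paid tokens as $p'$, such that no token was added in an earlier round in $p$ than in $p'$. Then he $(U,\WWW)$-wins $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, he omits each idle firing and continues as if he had made it. For the second, he uses the strategy for $p'$ in $p$. In both cases $K_n$ stays the same, and no additional variable becomes good.
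\end{proof}

\begin{lemma}[Postponement]\label{lem:postpone}
Suppose that $\forall$ $(U\cup\{u_s\},\WWW)$-wins a position $p$. Let $V\subseteq\{u_{s+1},\dots,u_n\}$ be a set of variables that occur in no member of $\WWW$ and satisfy $\cost(u_s)\subseteq\bigcup_{v\in V}\cost(v)$. Then he $(U\cup V,\WWW)$-wins $p$.
\end{lemma}

\begin{proof}
He follows the given strategy unless it tells him to fire $u_s$. In that case he does not fire $u_s$, but continues the strategy in an imaginary play in which he did. In each round $t>s$ of the real play, he fires $u_t$ if it is fired in the imaginary play or belongs to $V$.

After each real round $t\geq s$, he lets $\exists$ complete the imaginary round so that its set of paid tokens is $K_t'=K_t\cup\cost(u_s)$. This is legal: the right-hand side contains all tokens paid so far in the imaginary play, because every imaginary firing other than that of $u_s$ is also real.

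All of $V$ is fired in the real play, so $K_n=K_n'$. Moreover $K_t\subseteq K_t'$ for all $t$. Hence a variable outside $V$ that is good in the real play is good in the imaginary play. As no member of $\WWW$ meets $V$, the imaginary win is a real one.
\end{proof}

Let $D=4\kappa^2d$, and for $r\geq0$ let
\[
g_r=D^{2^r-1}.
\]
For each token $c$, take the last $dg_r+1$ universal variables $u$ with $u\leadsto c$, or all of them if there are fewer. Let $U_r$ be the union of these sets. Then
\[
U_0\subseteq U_1\subseteq\cdots,\qquad |U_r|\leq2\kappa dg_r,\qquad g_{r+1}=Dg_r^2 .
\]
It is essential that the sets $U_r$ do not depend on a position.

\begin{lemma}\label{lem:key}
If $\forall$ wins a position of rank at most $r$, then he $(U_r,\WWW)$-wins it for some $\WWW$ with $|\WWW|\leq g_r$.
\end{lemma}

\begin{proof}
By induction on $r$. If $r=0$, then $c_0$ is paid and $\WWW=\emptyset$ suffices. Let $r\geq1$, and let $p$ be a position of rank at most $r$ and time $t_0$ that $\forall$ wins. By Lemma~\ref{lem:mono}, he has a winning strategy without idle firings. Follow this strategy from $p$, with $\exists$ paying nothing, until he fires for the first time. Call this the \emph{main line}. Let $s$ be the round of that firing, with $s=n+1$ if there is none. For $t_0\leq t<s$, let $p_t$ be the position of time $t$ on the main line.

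We first collect witnesses for the end of the main line. If $s\leq n$, the position after firing $u_s$ is won by $\forall$ and has rank at most $r-1$. By induction, he $(U_{r-1},\WWW_*)$-wins it with $|\WWW_*|\leq g_{r-1}$. If $s=n+1$, the main line is a finished play won by $\forall$. Then a set $\WWW_*$ of at most one witness certifies the win.

Next we collect witnesses for deviations of $\exists$. For a token $c$ unpaid in $p$, let $p_t+c$ be the position reached when she pays $c$ in $p_t$. It is won by $\forall$ and has rank at most $r-1$. Put
\[
J=\{t_0\}\cup\{t: t_0<t<s,\ u_t\in U_{r-1}\}.
\]
By induction, for each $j\in J$ and each such $c$, he $(U_{r-1},\WWW_{j,c})$-wins $p_j+c$ with $|\WWW_{j,c}|\leq g_{r-1}$. Let $\WWW$ be the union of $\WWW_*$ and all these sets. Then
\[
|\WWW|\leq\bigl(\kappa(2\kappa dg_{r-1}+1)+1\bigr)g_{r-1}\leq Dg_{r-1}^2=g_r .
\]

We claim that $\forall$ $(U_{r-1},\WWW)$-wins $p_t+c$ for \emph{every} $t$ with $t_0\leq t<s$. Let $j$ be the largest element of $J$ with $j\leq t$. Run his restricted strategy from $p_j+c$ up to round $t$, with $\exists$ paying nothing more. None of $u_{j+1},\dots,u_t$ lies in $U_{r-1}$, so he does not fire. We reach a position of time $t$ that he $(U_{r-1},\WWW_{j,c})$-wins. It differs from $p_t+c$ at most in that $c$ was paid earlier, and the claim follows from Lemma~\ref{lem:mono}.

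So he can follow the main line until it ends or $\exists$ pays a token, and then switch to one of the strategies above. This shows that he $(U_{r-1}\cup\{u_s\},\WWW)$-wins $p$, where $u_s$ is omitted if $s=n+1$. We are done if $s=n+1$ or $u_s\in U_r$.

Otherwise, for each $c\in\cost(u_s)$ there are $dg_r+1$ variables in $U_r$ that come after $u_s$ and have $c$ in their cost. At most $dg_r$ universal variables occur in members of $\WWW$, so we can pick one that does not. Let $V\subseteq U_r$ consist of the picked variables. By Lemma~\ref{lem:postpone}, he $(U_{r-1}\cup V,\WWW)$-wins $p$.
\end{proof}

The initial position has rank $\kappa$, so we obtain the following.

\begin{proposition}\label{prop:few}
If $\forall$ wins the payment game, then he wins it without idle firings and by firing only variables in $U_\kappa$. This set has at most $(4\kappa^2d)^{2^\kappa}$ elements.
\end{proposition}

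\section{Evaluating Backdoors}

The \emph{short game} is the payment game with two restrictions. Player $\forall$ fires only variables in $U_\kappa$ and makes no idle firings. Player $\exists$ pays only in round $0$ and in rounds $t$ with $u_t\in U_\kappa$.

\begin{lemma}\label{lem:short}
The short game has the same winner as the payment game.
\end{lemma}

\begin{proof}
If $\forall$ wins the payment game, he wins the short game by Proposition~\ref{prop:few}. Suppose $\exists$ wins the payment game. In the short game, $\forall$ cannot fire between a round $t$ in which she may pay and the next such round $t'$ (let $t'=n+1$ if there is none). So in round $t$ she knows all payments that her strategy makes before round $t'$, and she makes them at once. This preserves $K_n$ and can only enlarge the other sets $K_i$, so she still wins.
\end{proof}

\noindent\textbf{Algorithm.} Apply Lemma~\ref{lem:normal}, and stop if it shows that $\FFF$ is false. Read off $U_\kappa$ from the costs. Solve the short game by exhaustive search of its game tree, treating the payments of $\exists$ in one round as a single move. Accept if $\exists$ wins.

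\begin{theorem}\label{thm:main}
A QCNF formula $\FFF$ with a CC-backdoor of size $k$ to $d$-$\IP$ or $d$-$\IM$ can be evaluated in time $d^{2^{O(k)}}|\FFF|$. Hence the problem is fixed-parameter tractable, even for the combined parameter $k+d$.
\end{theorem}

\begin{proof}
The algorithm is correct by Lemmas~\ref{lem:normal}, \ref{lem:game}, and~\ref{lem:short}. Let $m=|U_\kappa|$. For each token, record whether it is added during a play of the short game and, if so, in which of the $m+1$ possible rounds and by which player. Since no firing is idle, this record determines the play. So there are at most $(2m+3)^\kappa$ plays, each with at most $2m+1$ moves. The winner of a play is found in time $2^{O(k)}|\FFF|$. With $\kappa=2k+1$ and $m\leq(4\kappa^2d)^{2^\kappa}$, the total is $d^{2^{O(k)}}|\FFF|$.
\end{proof}

The proof uses $d$ only to bound the number of universal variables in a witness. Theorem~\ref{thm:main} therefore extends to positive clauses of any length, provided each has at most $d$ variables $x$ such that $x\leadsto u$ for some universal $u$. Also, since $m\leq n$, the algorithm takes time $|\FFF|^{O(k)}$ for unrestricted $\IP$.

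We can now state the full dichotomy. For a finite set $\Gamma$ of Boolean relations, the base class \emph{given by $\Gamma$} consists of all conjunctions of atoms with relations from $\Gamma$. We say that $\Gamma$ is \emph{definable} in a class if each of its relations is the set of models of a formula in that class.

\begin{corollary}
Let $\Gamma$ be a finite set of Boolean relations. If $\Gamma$ is definable in 2-CNF, by linear equations over $\mathrm{GF}(2)$, in $\IP$, or in $\IM$, then CC-backdoor evaluation for the base class given by $\Gamma$ is fixed-parameter tractable. Otherwise it is W[1]-hard.
\end{corollary}

\begin{proof}
In the first four cases, replace each atom by its definition. Clause lengths are bounded because $\Gamma$ is finite. Then apply the algorithms of \cite{ELOOPR26} for 2-CNF and affine formulas, or Theorem~\ref{thm:main}.

The hardness part is due to \cite{ELOOPR26}; we recall how it follows from their result that the Horn case is W[1]-hard. If $\Gamma$ is neither Horn nor dual Horn definable, evaluation is PSPACE-hard already for $k=0$ \cite{CKS01}. By symmetry, assume that $\Gamma$ is Horn definable. It is not preserved by $x\wedge(y\vee z)$, as it would then be definable in $\IM$ \cite{CKZ08}. By Post's lattice, every Horn clause can be expressed by an existentially quantified conjunction of $\Gamma$-atoms, equalities, and constants \cite{BCRV04}.

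Given a Horn instance, represent the constants by two new outermost existential variables, fixed by unit clauses in $G$. Pad unit clauses using these variables, and split long clauses using innermost existential variables, so that every clause of $F$ has two or three literals. Such a clause forces no variable to be constant and no two variables to be equal. Hence equalities and constants can be removed from its expression by substitution. Replacing the clauses by these expressions increases $k$ by two.
\end{proof}

\section{A Matching Lower Bound}

It is natural to ask whether the repeated squaring in Lemma~\ref{lem:key} can be avoided. We show that it reflects the complexity of the problem: a backdoor of size $O(\log\log N)$ is enough to make $N$ universal moves matter.

Let $q\geq2$ and $N=2^{2^L}$ with $L\geq1$. Let $H$ be a graph on the vertex set $[q]\times[N]$. A \emph{transversal clique} is a clique $\{(a,j_a):a\in[q]\}$. We build a formula $\FFF_H$ that is false if and only if $H$ has such a clique.

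Informally, $\forall$ proposes a clique, and $\exists$ objects by pointing to two non-adjacent vertices. She writes their numbers into registers by choosing when to switch on certain chains of implications. He must echo these choices and may challenge them. Any dispute is passed to the next level, whose registers have square-root range. The outline follows \cite{GL26}, but their formulas have no small CC-backdoor to $\IP$, and the gadgets below are different.

\subsubsection{Construction.}
Let $n_i=2^{2^{L-i}}$ for $0\leq i\leq L$. Then $n_0=N$, $n_L=2$, and $n_i=n_{i+1}^2$. We identify $[n_i]$ with $[n_{i+1}]^2$. The prefix has the following parts, in this order.
\begin{enumerate}
\item A universal variable $u_{a,j}$ for each vertex $(a,j)$.
\item The \emph{levels} $i=0,\dots,L-1$. Each level has two \emph{registers}, and each register is an ordered pair of \emph{windows}. A window $w$ of level $i$ is a block
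\[
\exists p_{w,1}\forall e_{w,1}\cdots\exists p_{w,n_i}\forall e_{w,n_i}.
\]
The four windows are followed by a universal \emph{challenge} variable $v_R$ for each register $R$ of the level.
\item Level $L$. It has two registers $R$, each consisting of existential variables $p_{R,1}$ and $p_{R,2}$.
\item An existential variable $z_\mu$ for each \emph{claim} $\mu$, as listed below.
\end{enumerate}

For a register $R$ of level $i$ and $m\in[n_i]$, define a positive clause
\[
S_R(m)=\begin{cases}
p_{w,m-1}\vee p_{w',n_i-m}&\text{if $i<L$ and $R=(w,w')$,}\\
p_{R,m}&\text{if $i=L$.}
\end{cases}
\]
Here and below, variables with index $0$ are omitted from clauses. If $R_1,R_2$ are the registers of level $i$, put $S_i(m_1,m_2)=S_{R_1}(m_1)\vee S_{R_2}(m_2)$. Under an assignment, $R$ \emph{shows} $m$ if $S_R(m)$ is false, and level $i$ \emph{shows} $x\in[n_i]^2$ if $S_i(x)$ is false.

Each claim has a set of \emph{guards} and a set of clauses, and it may \emph{read} a level. In the following list, $w$ is any window and $R=(w,w')$ any register of a level $i<L$.
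\begin{itemize}
\item $\mathrm{Missing}(a)$, for $a\in[q]$, has the guards $u_{a,1},\dots,u_{a,N}$ and no clauses.
\item $\mathrm{NonEdge}(a,b)$, for $a<b$, reads level $0$. For all $j,j'\in[N]$ it has the clauses $S_0(j,j')\vee u_{a,j}$ and $S_0(j,j')\vee u_{b,j'}$. It also has the clause $S_0(j,j')$ if $(a,j)$ and $(b,j')$ are adjacent.
\item $\mathrm{Silent}(w)$ has the guards $e_{w,1},\dots,e_{w,n_i}$ and the clause $(p_{w,n_i})$.
\item $\mathrm{Early}(w)$ reads level $i+1$. It has the guard $p_{w,n_i}$ and, for $j\in[n_i]$, the clause $S_{i+1}(j)\vee e_{w,j}$.
\item $\mathrm{Late}(w)$ reads level $i+1$. For $j\in[n_i]$ it has the clauses $S_{i+1}(j)\vee e_{w,j}$ and $S_{i+1}(j)\vee p_{w,j-1}$.
\item $\mathrm{Valid}(R)$ reads level $i+1$. It has the clause $(v_R)$ and, for $j\in[n_i]$, the clauses $S_{i+1}(j)\vee e_{w,j}$ and $S_{i+1}(j)\vee e_{w',n_i+1-j}$.
\end{itemize}
A claim that reads a level other than $L$ has the two challenge variables of that level as additional guards.

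The matrix is $F\wedge G$. The formula $F$ contains the implications $p_{w,j}\to p_{w,j+1}$ in every window. For each claim $\mu$, it contains $f\to z_\mu$ for every guard $f$ of $\mu$, and $C\vee z_\mu$ for every clause $C$ of $\mu$. The formula $G$ consists of the clause $\bigvee_\mu\neg z_\mu$ and the clauses $(\neg p_{R,1}\vee\neg p_{R,2})$ for the two registers of level $L$.

Each $S_i(x)$ has at most four variables, so $F$ is in $6$-$\IP$. The formula $\FFF_H$ has size $O(q^2N^2)$, and
\[
|\var(G)|=q+\tbinom q2+14L+4 .
\]

For a window $w$ of level $i$, let $\tau(w)$ be the least $j$ with $p_{w,j}=1$, or $n_i+1$ if there is none. If the implications hold, a register $(w,w')$ shows $m$ if and only if $\tau(w)\geq m$ and $\tau(w')\geq n_i+1-m$. In particular:
\begin{equation}\label{eq:show}
\text{if $\tau(w)=m$ and $\tau(w')=n_i+1-m$, it shows $m$ and no other value.}
\end{equation}

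\begin{lemma}\label{lem:sound}
If $H$ has a transversal clique, then $\FFF_H$ is false.
\end{lemma}

\begin{proof}
Let $\{(a,j_a):a\in[q]\}$ be the clique. Player $\forall$ sets $u_{a,j}=1$ if and only if $j=j_a$. He sets $e_{w,j}=1$ if and only if $j=\tau(w)$, and $v_R=1$ if and only if $R$ shows no value. Each of these moves depends only on earlier variables.

Suppose that the matrix ends up satisfied. Then some $z_\mu$ is false, so the guards of $\mu$ are false and its clauses are true. If $\mu$ reads a level, both registers of that level show a value. For level $L$ this follows from $G$, and otherwise from the challenge variables being guards. Each kind of claim now gives a contradiction.
\begin{itemize}
\item $\mathrm{Missing}(a)$: the guard $u_{a,j_a}$ is true.
\item $\mathrm{NonEdge}(a,b)$: let level $0$ show $(j,j')$. Then $u_{a,j}$ and $u_{b,j'}$ are true, so the two vertices are adjacent. Hence $S_0(j,j')$ is a false clause of $\mu$.
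\item $\mathrm{Silent}(w)$: since $p_{w,n_i}$ is true, so is the guard $e_{w,\tau(w)}$.
\end{itemize}
In the remaining cases, let level $i+1$ show $j\in[n_i]$. Then $e_{w,j}$ is true, so $\tau(w)=j$.
\begin{itemize}
\item $\mathrm{Early}(w)$: since $p_{w,j}$ is true, so is the guard $p_{w,n_i}$.
\item $\mathrm{Late}(w)$: the clause $S_{i+1}(j)\vee p_{w,j-1}$ is false.
\item $\mathrm{Valid}(R)$: we also have $\tau(w')=n_i+1-j$. By (\ref{eq:show}), $R$ shows $j$, so the clause $(v_R)$ is false.
\end{itemize}
Thus $\forall$ wins.
\end{proof}

\begin{lemma}\label{lem:complete}
If $H$ has no transversal clique, then $\FFF_H$ is true.
\end{lemma}

\begin{proof}
Call a claim \emph{established} if the variables assigned so far satisfy all its clauses and all its guards have been set to $0$. Player $\exists$ will respect the implications within windows and the binary clauses of $G$. Once a claim $\mu$ is established, she wins by setting all remaining $p$-variables and $z_\mu$ to $0$, and all other $z$-variables to $1$.

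Call a claim that reads level $i$ \emph{ready with value $x$} if two conditions hold. First, all its clauses are already satisfied, except possibly those listed with a part $S_i(x')$ for $x'\neq x$. Second, all its guards other than the challenge variables of level $i$ have been set to $0$.

If $\forall$ sets all of $u_{a,1},\dots,u_{a,N}$ to $0$ for some $a$, then $\mathrm{Missing}(a)$ is established. Otherwise, pick a true variable $u_{a,j_a}$ for each $a$. For some $a<b$, the vertices $(a,j_a)$ and $(b,j_b)$ are not adjacent. So $\mathrm{NonEdge}(a,b)$ is ready with value $(j_a,j_b)$.

Now suppose that play enters a level $i<L$ while a claim $\mu$ reading this level is ready with value $x=(m_1,m_2)$. For $h\in\{1,2\}$, she gives the two windows of register $R_h$ the \emph{targets} $m_h$ and $n_i+1-m_h$. In a window $w$ with target $\theta$, she sets $p_{w,j}=1$ if and only if $j\geq\theta$. The exception is when $\forall$ sets some $e_{w,j}$ with $j<\theta$ to $1$; she then keeps all $p$-variables of $w$ at $0$. At the end of the level, take the first of the following cases that applies.
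\begin{enumerate}
\item Some $e_{w,j}$ is true with $j$ below the target of $w$. Then $\mathrm{Early}(w)$ is ready with value $j$.
\item All $e$-variables of some window $w$ are false. Then $\mathrm{Silent}(w)$ is established.
\item Some $e_{w,j}$ is true with $j$ above the target of $w$. Then $p_{w,j-1}$ is true, and $\mathrm{Late}(w)$ is ready with value $j$.
\item Some $v_{R_h}$ is true. As the previous cases do not apply, in every window the $e$-variable at the target is true. So $\mathrm{Valid}(R_h)$ is ready with value $m_h$.
\item Otherwise both challenge variables are false. By (\ref{eq:show}), level $i$ shows $x$ and no other pair, so $\mu$ is established.
\end{enumerate}
Thus either a claim is established, or a claim reading level $i+1$ is ready.

Finally, suppose play enters level $L$ while a claim reading this level is ready with value $(m_1,m_2)$. She sets $p_{R_h,m_h}=0$ and $p_{R_h,3-m_h}=1$ for $h\in\{1,2\}$. Level $L$ then shows only this pair, and the claim is established.
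\end{proof}

\begin{theorem}\label{thm:lower}
Unless the ETH fails, QCNF formulas $\FFF$ with a CC-backdoor of size $k$ to $6$-$\IP$ cannot be evaluated in time $2^{2^{o(k)}}|\FFF|^{O(1)}$. The same holds for $6$-$\IM$.
\end{theorem}

\begin{proof}
Suppose there is such an algorithm, and fix $q\geq2$. Given a 3-CNF formula with $m$ clauses, divide the clauses into $q$ groups of size at most $\lceil m/q\rceil$. Each group has at most $M=2^{3\lceil m/q\rceil}$ models over its own variables. Take the least $L\geq1$ with $N=2^{2^L}\geq M$, so that $N\leq M^2$ and $L=O(\log m)$.

Let the vertex $(a,j)$ of $H$ stand for the $j$th model of group $a$; surplus vertices are isolated. Join models of different groups if they agree on their common variables. The 3-CNF formula is satisfiable if and only if $H$ has a transversal clique. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this holds if and only if $\FFF_H$ is false.

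For fixed $q$, the formula $\FFF_H$ has size $O(2^{12m/q})$ and a backdoor of size $O(\log m)$, and it can be built in time polynomial in its size. We can therefore decide satisfiability in time $2^{m^{o(1)}}\cdot O(2^{\gamma m/q})$, where $\gamma$ does not depend on $q$. For large enough $q$, this contradicts the ETH.
\end{proof}

\section{Conclusion}

We have proved that CC-backdoor evaluation is fixed-parameter tractable for the bounded implicative hitting set classes, which completes the dichotomy of Eriksson et al. Under the ETH, the double-exponential dependence on the parameter is optimal for every fixed $d\geq6$. Our results do not determine the best dependence for $d\in\{3,4,5\}$.

Both 2-CNF and $d$-$\IPM$ are preserved by near-unanimity operations. It would be interesting to know whether such an operation guarantees fixed-parameter tractability over larger finite domains. Our postponement argument relies on the monotonicity of the payment game, which has no obvious counterpart there.

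\end{document}
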